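\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{times}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\GC}{\Gamma_C}

\begin{document}

\title{On the dynamic Signorini problem for Kelvin--Voigt bodies:\\
Non-uniqueness and the limit of the Yosida approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study the frictionless dynamic contact of a Kelvin--Voigt viscoelastic body with a rigid obstacle. Weak solutions have been known to exist since the 1990s, but their uniqueness has remained open, even for a bar. We show that it fails. First, for a bar with no external load, we construct smooth initial data that admit uncountably many weak solutions, all satisfying the exact energy balance. For these data the Yosida (penalty) approximation has no limit. Next, for every body in two or three dimensions with a smooth contact surface, and for arbitrary elasticity and viscosity tensors, we construct a smooth volume force for which two different solutions start from rest. Both are smooth up to the contact surface and undergo no impact. On the positive side, a regular solution whose gap decays at most exponentially and whose pressure grows at most exponentially is unique among all weak solutions, and the Yosida approximation converges to it at the rate $\eps^{1/2}$.
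\end{abstract}

\tableofcontents

\section{Introduction}

The Signorini conditions are the basic model for contact between a deformable body and a rigid obstacle. They say that the body does not penetrate the obstacle, that the obstacle can only push, and that it pushes only where the two touch. In statics they lead to a convex minimization problem with a complete well-posedness theory \cite{DL}. Inertia changes the picture, because the constraint acts on the displacement while the natural energy estimate uses the velocity. A standard remedy is to take the viscosity of the material into account. This gives enough compactness to construct solutions, and the resulting model is widely used in the analysis and simulation of impacts \cite{EJK,St11}. The present paper asks whether it also determines the motion.

\subsection{Model description}

Let $T>0$ and let $\Omega\subset\R^d$, $d\in\{1,2,3\}$, be a bounded domain with outward normal $\nn$. Its boundary is divided into a clamped part $\Gamma_D$, a free part $\Gamma_N$ and a part $\GC$ that may touch the obstacle. The displacement $u$ solves
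\begin{align}
&\partial_t^2u-\operatorname{div}\sigma=f,\qquad \sigma=\mathbb A\mathsf e(u)+\mathbb B\mathsf e(\partial_tu), &&\text{in }\Omega\times(0,T),\label{m1}\\
&u=0\ \text{ on }\Gamma_D,\qquad \sigma\nn=0\ \text{ on }\Gamma_N,\qquad \sigma\nn=-p\nn\ \text{ on }\GC, &&\text{in }(0,T),\label{m2}\\
&G:=g-u\cdot\nn\ge0,\qquad p\ge0,\qquad pG=0, &&\text{on }\GC\times(0,T),\label{m3}\\
&u(0)=u_0,\qquad \partial_tu(0)=u_1, &&\text{in }\Omega.\label{m4}
\end{align}
Here $\mathsf e(u)$ is the symmetric gradient, $\mathbb A$ and $\mathbb B$ are the elasticity and viscosity tensors, and the density is one. The function $g$ is the distance to the obstacle in the reference configuration, $G$ is the current gap, and $p$ is the contact pressure.

Condition \eqref{m3} says that $-p\in\partial I_{[0,\infty)}(G)$, where $I_{[0,\infty)}$ is the indicator function. The Yosida regularization of this maximal monotone graph is the penalty law
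\begin{equation}\label{pen}
p=\eps^{-1}G_-,\qquad G_\pm:=\max\{\pm G,0\},\qquad \eps>0.
\end{equation}
It describes an obstacle of stiffness $1/\eps$. For each $\eps$ the penalized problem is well posed, and the rigid obstacle is meant to be its limit as $\eps\to0$.

\subsection{A brief overview of related literature}

For the scalar wave equation with a Signorini condition, Lebeau and Schatzman \cite{LS} proved existence and uniqueness in a half-space. Their result includes the purely elastic bar. Kim \cite{Kim} proved existence in general domains.

For Kelvin--Voigt materials, existence goes back to Jaru\v sek \cite{Ja}. Extensions and other proofs are given in \cite{AS,Co,EJK,KS,PS09}, and a recent variant is treated in \cite{Pi}. Petrov and Schatzman \cite{PS02} reduced the semi-infinite bar to a complementarity problem for a convolution operator, and constructed solutions that lose no energy at the contact. None of these works gives uniqueness. Klapproth, Deuflhard and Schiela \cite{KDS} proved a perturbation estimate under an additional stability condition on the contact forces, as a first step toward uniqueness and continuous dependence. Uniqueness does hold for modified contact laws, for instance when the constraint involves the velocity \cite{DL} or a combination of velocity and displacement \cite{IK}. It also holds for convolution complementarity problems whose kernel behaves like $t^{\alpha-1}$ with $0<\alpha<1$ \cite{SW}, but the Kelvin--Voigt bar corresponds to $\alpha=3/2$. To our knowledge, uniqueness for \eqref{m1}--\eqref{m4} has been neither proved nor disproved in any dimension.

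For systems with finitely many degrees of freedom, Bressan \cite{Br60}, Schatzman \cite{Sc78} and Ballard \cite{Ba} gave examples of non-uniqueness. They use a smooth external force that produces contacts accumulating at the initial time. Ballard also proved uniqueness for analytic data once an impact law is fixed. In particular, an unforced linear system with flat obstacles then has a unique motion.

Our convergence rate estimate uses a device from a different model. Lv and Wu \cite{LW} studied the Cahn--Hilliard equation with maximal monotone graphs in the bulk and on the boundary. They treat the Yosida parameter quantitatively. Writing the unknown as its resolvent plus $\eps$ times the reaction, they use monotonicity on the first part and an $L^2$ bound on the second. This yields convergence of the whole approximating family at the rate $\eps^{1/2}$ \cite[Proposition 3.2]{LW}; the device is rooted in the classical theory of \cite{Bre}.

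\subsection{Goal of the paper}

We answer the uniqueness question in the negative. We also carry the quantitative analysis of \cite{LW} over to \eqref{pen} and see where it breaks down.

\begin{itemize}
\item[(1)] \emph{Uniqueness and convergence rate under one-sided conditions} (Theorem \ref{T1}). The splitting of \cite{LW} reads $G=G_+-\eps p$ here. Because of inertia it has to be differentiated in time, and two terms without a sign appear. They come from the closing of the gap and from the growth of the pressure. If both happen at a bounded relative rate, the solution is unique and the rate $\eps^{1/2}$ holds. We use the same type of multiplier as \cite{IK}.

\item[(2)] \emph{Non-uniqueness without loads} (Theorem \ref{T2}). We construct smooth data for which the free motion of a bar slightly penetrates the obstacle at times $t_j\downarrow0$. A contact at time $t_{j+1}$ pushes the bar far enough to prevent the contact at $t_j$, but not the one at $t_{j-1}$. The Yosida parameter decides which contact is the first effective one. As $\eps\to0$, the approximation therefore keeps switching between the even and the odd contacts. Accumulating contacts are borrowed from \cite{Ba,Br60,Sc78}. Unlike those examples, ours needs no external force.

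\item[(3)] \emph{Non-uniqueness for general bodies} (Theorem \ref{T3}). For any smooth contact surface we construct a pressure that is opposite in sign to the change of gap it produces, and we split it into two solutions. This way of looking for non-uniqueness is due to Mandelbaum in the setting of first-order complementarity problems; see \cite{St11}.
\end{itemize}

\textbf{Plan of the paper.} Section \ref{S2} contains the assumptions and the main results. Section \ref{S3} treats the Yosida approximation, the energy balance and Theorem \ref{T1}. Theorems \ref{T2} and \ref{T3} are proved in Sections \ref{S4} and \ref{S5}. The Appendix collects two standard tools.

\section{Main Results}\label{S2}

\subsection{Preliminaries}

Set $H=L^2(\Omega)^d$, with inner product $(\cdot,\cdot)$ and norm $\|\cdot\|$, and
\[
V=\{v\in H^1(\Omega)^d: v=0\text{ on }\Gamma_D\},\qquad \mathcal W=L^2(0,T;V)\cap H^1(0,T;H).
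\]
We write $v_n=v\cdot\nn$ on $\GC$, and
\[
K=\{v\in V:v_n\le g\text{ a.e. on }\GC\}.
\]
The elastic and viscous forms are
\[
a(u,v)=\int_\Omega\mathbb A\mathsf e(u):\mathsf e(v)\dd x,\qquad b(u,v)=\int_\Omega\mathbb B\mathsf e(u):\mathsf e(v)\dd x .
\]
A prime denotes the time derivative, $*$ is the convolution on $(0,t)$, and $C_w$ denotes weakly continuous functions. Positive constants $c,C$ may change from line to line. They never depend on $\eps$ or on the indices $j,n$. The notation $X\asymp Y$ means $cY\le X\le CY$.

\subsection{Problem setting}

We make the following assumptions.
\begin{description}
\item[(A1)] $\Omega$ is a bounded Lipschitz domain. The sets $\Gamma_D$ and $\GC\ne\emptyset$ are disjoint and relatively open in $\partial\Omega$, and $\Gamma_N$ is the rest of the boundary. The set $\Gamma_D$ may be empty.
\item[(A2)] $\mathbb A$ and $\mathbb B$ are constant, symmetric and positive definite maps on symmetric matrices.
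\item[(A3)] $g\in L^2(\GC)$ and $g\ge0$.
\item[(A4)] $f\in L^2(0,T;V')$, $u_0\in K$ and $u_1\in H$.
\end{description}
By Korn's inequality, $b(v,v)+\|v\|^2\asymp\|v\|_V^2$. For $\phi\in\mathcal W$ and $0\le s<t\le T$ put
\[
\mathcal L_{s,t}(u;\phi)=\big[(u',\phi)\big]_s^t+\int_s^t\Big(b(u',\phi)+a(u,\phi)-(u',\phi')-\langle f,\phi\rangle\Big)\dd\tau .
\]

\begin{definition}\label{def}
A weak solution of \eqref{m1}--\eqref{m4} is a function $u\in H^1(0,T;V)$ with $u'\in C_w([0,T];H)$ that satisfies \eqref{m4}, takes its values in $K$, and fulfills
\begin{equation}\label{VI}
\mathcal L_{s,t}(u;v-u)\ge0
\end{equation}
for all $0\le s<t\le T$ and all $v\in\mathcal W$ with values in $K$.
\end{definition}

The Yosida approximation is the solution $u_\eps\in H^1(0,T;V)\cap H^2(0,T;V')$ of
\begin{equation}\label{lin}
\langle u'',\phi\rangle+b(u',\phi)+a(u,\phi)+\int_{\GC}p\,\phi_n\dd S=\langle f,\phi\rangle\qquad\forall\,\phi\in V,
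\end{equation}
with \eqref{m4} and $p=\eps^{-1}(g-u_n)_-$. It exists and is unique, since the nonlinearity is globally Lipschitz from $V$ to $V'$.

If $u\in H^1(0,T;V)\cap H^2(0,T;V')$ and $p\in L^2(\GC\times(0,T))$ satisfy \eqref{lin}, \eqref{m3} and \eqref{m4}, then $u$ is a weak solution. Indeed, the left-hand side of \eqref{VI} then equals $\int_s^t\int_{\GC}p\,(g-v_n)\ge0$.

We shall see in Lemma \ref{Len} that every weak solution satisfies the energy balance
\begin{equation}\label{EB}
\Big[\tfrac12\|u'\|^2+\tfrac12a(u,u)\Big]_0^t+\int_0^tb(u',u')\dd\tau=\int_0^t\langle f,u'\rangle\dd\tau,\qquad t\in[0,T].
\end{equation}
Hence the energy balance cannot select among the solutions constructed below.

\subsection{Statement of results}

\subsubsection{Uniqueness under one-sided conditions}

\begin{theorem}[Uniqueness and convergence rate]\label{T1}
Assume (A1)--(A4). Let
\[
\bar u\in H^1(0,T;V)\cap H^2(0,T;H),\qquad \bar p\in H^1(0,T;L^2(\GC))
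\]
satisfy \eqref{lin}, \eqref{m3} and \eqref{m4}, with gap $\bar G=g-\bar u_n$. Suppose that for some $\Lambda>0$,
\begin{equation}\label{one}
\bar G'\ge-\Lambda\bar G,\qquad \bar p'\le\Lambda\bar p\qquad\text{a.e. on }\GC\times(0,T).
\end{equation}
Then $\bar u$ is the only weak solution. Moreover,
\[
\|u_\eps-\bar u\|_{H^1(0,T;V)}+\|u_\eps'-\bar u'\|_{L^\infty(0,T;H)}\le C\sqrt\eps\qquad\forall\,\eps>0 .
\]
\end{theorem}

Condition \eqref{one} allows persistent contact and release. It excludes the creation of new contact. The next two theorems show that smoothness alone cannot replace it.

\subsubsection{Non-uniqueness without loads}

Let $\ell>0$, and consider the bar
\begin{equation}\label{bar}
\Omega=(0,\ell)\times(0,1)^{d-1},\quad \GC\subset\{x_1=0\},\quad\Gamma_D\subset\{x_1=\ell\},\quad \mathbb A=\mathbb B=\mathrm{Id},\quad g=0,\quad f=0,
\end{equation}
where $\GC$ and $\Gamma_D$ are the two open end faces. For $d=1$, any positive density, stiffness and viscosity can be brought to this form by rescaling $x$ and $t$.

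\begin{theorem}[Non-uniqueness and divergence of the Yosida approximation]\label{T2}
Let $d\in\{1,2,3\}$ and assume \eqref{bar}. There exist $u_0,u_1\in C^\infty(\overline\Omega)^d$, vanishing near $\Gamma_D$ and with $u_0\in K$, such that for every $T>0$:
\begin{itemize}
\item[(1)] problem \eqref{m1}--\eqref{m4} has uncountably many weak solutions, each of which is a weak limit in $H^1(0,T;V)$ of a sequence of Yosida approximations;
\item[(2)] the family $u_\eps$ does not converge as $\eps\to0$, even in the sense of distributions.
\end{itemize}
\end{theorem}

\begin{remark}\rm
Both problems are positively homogeneous under \eqref{bar}, so the data may be taken arbitrarily small. Since the purely elastic bar has a unique solution \cite{LS}, it is the viscosity that destroys uniqueness.
\end{remark}

\subsubsection{Non-uniqueness for general bodies}

Here we need one more assumption.
\begin{description}
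\item[(A5)] $d\in\{2,3\}$ and $\overline{\GC}\cap\overline{\Gamma_D}=\emptyset$. Near $\overline{\GC}$ the boundary is of class $C^\infty$, and $g$ is the restriction of a smooth function.
\end{description}

\begin{theorem}[Non-uniqueness of smooth solutions]\label{T3}
Assume (A1)--(A3) and (A5), and let $t_*\in(0,T)$. There exists $f\in C^\infty(\overline\Omega\times[0,T])^d$ such that \eqref{m1}--\eqref{m4} with $u_0=u_1=0$ has two weak solutions $u^+$ and $u^-$. They coincide on $[0,t_*]$ and on no larger interval. Both belong to $C^\infty([0,T];V)$, are smooth near $\overline{\GC}\times[0,T]$, and satisfy \eqref{m3} pointwise.
\end{theorem}

\begin{remark}\rm
The gaps of $u^\pm$ are smooth and nonnegative. The normal velocity therefore vanishes at every contact point for $0<t<T$, and no impact law can distinguish the two solutions.
\end{remark}

\begin{remark}\rm
The motions in Theorem \ref{T2} depend on one space variable, and Theorem \ref{T3} uses a load. We do not obtain an unforced example for a general body. We also leave open whether uniqueness holds for real-analytic data or for generic data.
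\end{remark}

\section{Uniqueness under one-sided conditions}\label{S3}

\subsection{Approximation via Yosida regularization}

The following lemma is the known existence proof (cf. \cite{EJK,Ja}). We include it because we need to know that \emph{every} limit point is a solution.

\begin{lemma}\label{Lcomp}
Every sequence $\eps\to0$ has a subsequence along which $u_\eps$ converges weakly in $H^1(0,T;V)$ to a weak solution.
\end{lemma}

\begin{proof}
Test \eqref{lin} with $u_\eps'$ and apply Gronwall's lemma. This bounds $u_\eps$ in $H^1(0,T;V)$, $u_\eps'$ in $L^\infty(0,T;H)$, and $\eps^{-1/2}(g-u_{\eps,n})_-$ in $L^\infty(0,T;L^2(\GC))$. Test functions in $H^1_0(\Omega)^d$ show that $u_\eps''$ is bounded in $L^2(0,T;H^{-1}(\Omega)^d)$.

By Lemma \ref{ALS}, along a subsequence, $u_\eps\to u$ weakly in $H^1(0,T;V)$ and strongly in $C([0,T];H)\cap H^1(0,T;H)$. For each $t$ we also have $u_\eps(t)\rightharpoonup u(t)$ in $V$ and $u_\eps'(t)\rightharpoonup u'(t)$ in $H$. The limit takes its values in $K$, and $u'\in C_w([0,T];H)$.

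Let $v\in\mathcal W$ take its values in $K$. With $G=g-u_{\eps,n}$ and $p=\eps^{-1}G_-$,
\[
\mathcal L_{0,t}(u_\eps;v-u_\eps)=\int_0^t\!\!\int_{\GC}p\,(g-v_n-G)\dd S\dd\tau\ge0 .
\]
On the left, the terms $-\int_0^ta(u_\eps,u_\eps)$ and $-\int_0^tb(u_\eps',u_\eps)=-\frac12[b(u_\eps,u_\eps)]_0^t$ are weakly upper semicontinuous. All other terms converge. This gives \eqref{VI} for $s=0$. For $s>0$, replace $v$ by $u+\zeta(v-u)$, where $\zeta$ increases linearly from $0$ to $1$ on $[s,s+h]$, and let $h\to0$.
\end{proof}

\subsection{Energy balance}

\begin{lemma}\label{Len}
Every weak solution satisfies $u'\in C([0,T];H)$ and \eqref{EB}.
\end{lemma}

\begin{proof}
Taking $v=u\pm\phi$ with $\phi\in C_c^\infty(\Omega\times(0,T))^d$ gives $u''\in L^2(0,T;H^{-1}(\Omega)^d)$. By Lemma \ref{ext}, $u'\in C([0,T];H)$. For $[s,t]\subset(0,T)$, the same lemma gives
\begin{equation}\label{half}
\frac1{|h|}\int_s^t\|u'(\cdot+h)-u'\|^2\dd\tau\le C\|u'(\cdot+h)-u'\|_{L^2(s,t;V)}\|u''\|_{L^2(0,T;H^{-1})}\to0
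\end{equation}
as $h\to0$.

Let $D_hu=(u(\cdot+h)-u)/h$. Choosing $v=u(\cdot+h)$ in \eqref{VI} yields $h\,\mathcal L_{s,t}(u;D_hu)\ge0$ for small $h$ of either sign. We have $[(u',D_hu)]_s^t\to[\|u'\|^2]_s^t$, and by \eqref{half},
\[
-\int_s^t(u',D_hu')=-\frac12\int_s^tD_h\|u'\|^2+\frac1{2h}\int_s^t\|u'(\cdot+h)-u'\|^2\to-\frac12\big[\|u'\|^2\big]_s^t .
\]
Also $D_hu\to u'$ in $L^2(s,t;V)$. The two one-sided limits of $\mathcal L_{s,t}(u;D_hu)$ thus coincide, and so they vanish. This is the balance on $[s,t]$. It extends to the endpoints by continuity.
\end{proof}

\subsection{Convergence rate and uniqueness}

\textbf{Proof of Theorem \ref{T1}.} Let $u$ be either $u_\eps$ or a weak solution; in the second case put $\eps=0$. Set $w=u-\bar u$ and $G=g-u_n$, so that $w_n=\bar G-G$. Define
\[
\mathcal Q(t)=\tfrac12\|w'\|^2+\Lambda(w',w)+\tfrac12a(w,w)+\tfrac\Lambda2b(w,w)+\int_0^t\Big(b(w',w')+\Lambda a(w,w)-\Lambda\|w'\|^2\Big)\dd\tau .
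\]
It suffices to prove $\mathcal Q(t)\le C\eps$. Indeed, since $\|w(t)\|^2\le T\int_0^t\|w'\|^2$, that bound gives
\[
\|w'(t)\|^2+\int_0^tb(w',w')\dd\tau\le C\eps+C\int_0^t\|w'\|^2\dd\tau ,
\]
and Gronwall's lemma and Korn's inequality finish the proof.

We use two observations. First, $\bar G'=0$ a.e. on $\{\bar G=0\}$, so $\bar p(\bar G'+\Lambda\bar G)=0$. Second, $G_+(0)=\bar G(0)$ and $\bar p(0)\bar G(0)=0$, so \eqref{one} gives
\begin{equation}\label{pos}
\int_0^t\!\!\int_{\GC}\bar p\,(G_+'+\Lambda G_+)=\int_{\GC}\bar p(t)G_+(t)+\int_0^t\!\!\int_{\GC}(\Lambda\bar p-\bar p')G_+\ge0 .
\end{equation}

Let $\eps>0$. Testing the difference of the two equations with $w'+\Lambda w$, we find
\[
\mathcal Q(t)=-\int_0^t\!\!\int_{\GC}p\,(\bar G'+\Lambda\bar G)+\int_0^t\!\!\int_{\GC}(p-\bar p)(G'+\Lambda G).
\]
The first term is nonpositive by \eqref{one}. In the second we insert the splitting $G=G_+-\eps p$ and use $pG_+=pG_+'=0$. By \eqref{pos},
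\begin{align*}
\mathcal Q(t)&\le-\eps\int_0^t\!\!\int_{\GC}(p-\bar p)(p'+\Lambda p)\\
&\le-\frac\eps2\Big[\|p-\bar p\|^2_{L^2(\GC)}\Big]_0^t+\frac{\eps}{4\Lambda}\int_0^t\|\bar p'+\Lambda\bar p\|_{L^2(\GC)}^2\dd\tau\le C\eps ,
\end{align*}
where we used $p(0)=0$.

Now let $u$ be a weak solution. The function $v=\bar u+\Lambda^{-1}\bar u'$ belongs to $\mathcal W$, and it takes its values in $K$ by \eqref{one}. From \eqref{EB} subtract $\Lambda\mathcal L_{0,t}(u;v-u)$ and the equation for $\bar u$ tested with $w'+\Lambda w$. The two terms $\int(u',\bar u'')$ cancel, and we obtain
\[
\mathcal Q(t)=-\Lambda\mathcal L_{0,t}(u;v-u)-\int_0^t\!\!\int_{\GC}\bar p\,(G'+\Lambda G).
\]
This is nonpositive by \eqref{VI} and \eqref{pos}, since $G=G_+$. \hfill$\square$

\section{Non-uniqueness in the absence of loads}\label{S4}

Throughout this section we assume \eqref{bar} and write $x=x_1$. We take data of the form $u_i=(y_i(x),0,\dots,0)$, $i=0,1$. By uniqueness for the penalized problem, $u_\eps=(y(x,t),0,\dots,0)$, where
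\begin{equation}\label{1d}
y_{tt}=y_{xxt}+y_{xx},\qquad -(y_x+y_{xt})(0,t)=p(t),\qquad y(\ell,t)=0 .
\end{equation}
The gap is $G(t)=y(0,t)$, and $p=\eps^{-1}G_-$.

\subsection{Reduction to a Volterra equation}

Let $y^{\rm f}$ be the free motion, that is, the solution of \eqref{1d} with $p=0$ and data $(y_0,y_1)$. Put $h(t)=y^{\rm f}(0,t)$.

\begin{lemma}\label{Lk}
We have
\begin{equation}\label{Vol}
G=h+k*p,\qquad p=\eps^{-1}G_-,
\end{equation}
where $k\in W^{1,1}_{\rm loc}([0,\infty))$ and $k(0)=0$. There is $t^0\in(0,1]$ such that
\begin{equation}\label{kb}
\tfrac12t^{-1/2}\le k'(t)\le t^{-1/2},\qquad \sqrt t\le k(t)\le2\sqrt t\qquad\text{for }0<t\le t^0 .
\end{equation}
\end{lemma}

\begin{proof}
Expand in the eigenfunctions $\sqrt{2/\ell}\cos(\sqrt{\mu_n}\,x)$, where $\mu_n=(n+\frac12)^2\pi^2/\ell^2$ and $n\ge0$. Duhamel's formula gives \eqref{Vol} with $k=\frac2\ell\sum_nk_n$, where
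\[
k_n''+\mu_nk_n'+\mu_nk_n=0,\qquad k_n(0)=0,\quad k_n'(0)=1 .
\]
For large $n$ the characteristic roots are $-\mu_n+1+O(\mu_n^{-1})$ and $-1+O(\mu_n^{-1})$. Hence $k_n'(t)=e^{-\mu_nt}+O(\mu_n^{-1})$, uniformly on bounded time intervals. Comparing $\sum_ne^{-\mu_nt}$ with an integral gives $k'(t)=(\pi t)^{-1/2}+O(1)$, which implies \eqref{kb}.
\end{proof}

\subsection{Construction of the initial data}

Let $r(\theta)=\exp(-12\theta^2-88\theta)$. For integers $j\ge1$ define
\[
t_j=\frac1{e^j-1},\qquad \alpha_j=e^{-j^3}r(j),\qquad \delta_j=e^{-j}\sqrt{r(j)},\qquad m_j=\frac{\alpha_j}{\sqrt{\delta_j}},\qquad \eps_j=\delta_j^{3/2}.
\]
Here $t_j$, $\alpha_j$ and $\delta_j$ will be the time, the depth and the duration of the $j$-th penetration of the free motion. The number $m_j$ is the impulse needed to prevent it, and $\eps_j$ is the size of $\eps$ below which the penalty can deliver this impulse. Since $m_j=\exp(-j^3-9j^2-\frac{131}2j)$, we find
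\begin{equation}\label{ratios}
\frac{m_{j+1}}{m_j}\asymp e^{-3j^2-21j},\qquad
\frac{e^{-j/2}m_{j+1}}{\alpha_j}=\frac{m_{j+1}}{m_j}\,r(j)^{-1/4}\asymp e^{j},\qquad
\frac{\eps_{j+1}}{\eps_j}\asymp e^{-18j}.
\end{equation}

\begin{lemma}\label{Ldata}
There are $y_0,y_1\in C^\infty([0,\ell])$, vanishing near $\ell$ and with $y_0(0)=0$, an integer $j_0$, and compact intervals $J_j\subset I_j\subset(0,t^0]$ containing $t_j$, such that for $j\ge j_0$:
\begin{itemize}
\item[(i)] $|I_j|\asymp|J_j|\asymp\delta_j$;
\item[(ii)] $h>0$ on $(0,\max I_{j_0}]\setminus\bigcup_{i\ge j_0}\operatorname{int}I_i$;
\item[(iii)] $h\ge-2\alpha_j$ and $|h'|\le C\alpha_j/\delta_j$ on $I_j$, and $h\le-\alpha_j/2$ on $J_j$.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Step 1. An explicit free motion.} For $\operatorname{Re}t\ge0$, $t\ne0$, put
\[
\theta=\theta(t)=\log(1+1/t),\qquad \Phi(t)=(1+t)^{-2}e^{-\theta^3}\big(\sin^2(\pi\theta)-r(\theta)\big).
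\]
We have $|\operatorname{Im}\theta|\le\pi/2$ and $\operatorname{Re}\theta\ge\max\{0,\log(1/|t|)\}$. So $\Phi$ is holomorphic in the open half-plane, all its derivatives tend to zero as $t\to0$, and each of them is $O((1+|t|)^{-2})$. Define
\[
\omega(\lambda)=\frac1{2\pi}\int_\R\Phi(is)e^{is\lambda}\dd s .
\]
This function is real, continuous and rapidly decreasing, and it vanishes for $\lambda<0$ by Cauchy's theorem. Hence $\Phi(t)=\int_0^\infty e^{-\lambda t}\omega(\lambda)\dd\lambda$.

For $\lambda>1$ and $\xi(\lambda)=\lambda/\sqrt{\lambda-1}$, the function $e^{-\lambda t}\cos(\xi(\lambda)x)$ solves the differential equation in \eqref{1d}. Therefore so does
\[
U(x,t)=\int_2^\infty e^{-\lambda t}\cos(\xi(\lambda)x)\,\omega(\lambda-2)\dd\lambda .
\]
The function $U$ is smooth on $\R\times[0,\infty)$ and even in $x$, and $U(0,t)=e^{-2t}\Phi(t)$.

\emph{Step 2. Cutting off.} Let $\zeta$ be smooth, equal to $1$ on $[0,\ell/2]$ and to $0$ near $\ell$. Set $y_0=\zeta U(\cdot,0)$ and $y_1=\zeta U_t(\cdot,0)$. Their coefficients in the eigenfunction expansion decrease rapidly, so $y^{\rm f}$ is smooth. The difference $z=y^{\rm f}-\zeta U$ has zero initial data and satisfies the homogeneous boundary conditions. It solves the equation with a bounded source supported in $\{x\ge\ell/2\}$.

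For $\nu\ge1$, multiply this equation by $e^{-2\nu x}z_t$. The quantity $E=\int_0^\ell e^{-2\nu x}(z_t^2+z_x^2)\dd x$ satisfies
\[
E'+\int_0^\ell e^{-2\nu x}z_{xt}^2\dd x\le C\nu^2E+Ce^{-\nu\ell}.
\]
We also have $z_t(0,\cdot)^2\le C\int_0^\ell e^{-2\nu x}(\nu z_t^2+z_{xt}^2)\dd x$. Fix $t\le1$ and take $\nu=t^{-1/2}$. Gronwall's lemma gives $\int_0^tz_t(0,s)^2\dd s\le Ce^{-\ell/\sqrt t}$. Since $z_t(0,\cdot)$ is Lipschitz and vanishes at time $0$, it follows that
\begin{equation}\label{err}
|z(0,t)|+|z_t(0,t)|\le Ce^{-c/\sqrt t}.
\end{equation}
Thus $h=e^{-2t}\Phi+z(0,\cdot)$, and because $t\asymp e^{-\theta}$, the error \eqref{err} is $o(e^{-\theta^3}r(\theta))$ as $t\to0$.

\emph{Step 3. The intervals.} Note that $\theta(t_j)=j$, and set
\[
I_j=\{t:|\theta(t)-j|\le\sqrt{r(j)}\},\qquad J_j=\{t:|\theta(t)-j|\le\tfrac1{10}\sqrt{r(j)}\}.
\]
Since $|\theta'|\asymp e^{j}$ on $I_j$, (i) holds. For $|\theta-j|\le\frac12$ we have
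\[
4(\theta-j)^2\le\sin^2(\pi\theta)\le\pi^2(\theta-j)^2 .
\]
If $|\theta-j|\le j^{-3}$, then $r(\theta)/r(j)$ and $e^{j^3-\theta^3}$ tend to $1$ as $j\to\infty$. If $j^{-3}\le|\theta-j|\le\frac12$, then $\sin^2(\pi\theta)\ge4j^{-6}$, which is much larger than $r(\theta)$. This proves (ii) and the bounds for $h$ in (iii) when $j_0$ is large. Finally, on $I_j$,
\[
|h'|\le Ce^{j}e^{-j^3}\big(\sqrt{r(j)}+j^2r(j)\big)\le C\alpha_j/\delta_j .\qedhere
\]
\end{proof}

\subsection{Uniform estimates}

We fix these data and study \eqref{Vol} on $[0,\max I_{j_0}]$. There $k\ge0$, so $G\ge h$. In particular, $p$ vanishes outside the intervals $I_j$. Define the impulse of the $j$-th contact and the push due to all earlier contacts by
\[
M_j=\int_{I_j}p\dd t,\qquad P_j(t)=\sum_{i>j}\int_{I_i}k(t-s)p(s)\dd s,\quad t\in I_j .
\]
For $t\in I_j$ and $s\in I_i$ with $i>j$, we have $t-s\asymp e^{-j}$. So \eqref{kb} gives, on $I_j$,
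\begin{align}
&ce^{-j/2}M_{j+1}\le P_j\le Ce^{-j/2}\sum_{i>j}M_i,\label{push}\\
&h+P_j\le G\le h+P_j+2|I_j|^{1/2}M_j .\label{two}
\end{align}

\begin{lemma}\label{Limp}
For all $\eps>0$ and $j\ge j_0$,
\begin{equation}\label{up}
M_j\le Cm_j\min\{1,\eps_j/\eps\}.
\end{equation}
If $\eps\le\eps_j$ and $P_j\le\alpha_j/4$ on $I_j$, then $M_j\ge cm_j$.
\end{lemma}

\begin{proof}
On $I_j$ we have $p\le2\alpha_j/\eps$. Hence $M_j\le C\alpha_j\delta_j/\eps=Cm_j\eps_j/\eps$.

Next, $G>0$ at both endpoints of $I_j$, so
\[
\int_{I_j}pG'\dd t=-\frac1{2\eps}\int_{I_j}(G_-^2)'\dd t=0 .
\]
By \eqref{kb} and Lemma \ref{Ldata}, for $t\in I_j$,
\[
G'(t)=h'(t)+(k'*p)(t)\ge-C\frac{\alpha_j}{\delta_j}+\frac c{\sqrt{\delta_j}}\int_{\min I_j}^tp\dd s .
\]
Multiplying by $p$ and integrating gives $\delta_j^{-1/2}M_j^2\le C\alpha_j\delta_j^{-1}M_j$. Thus $M_j\le Cm_j$, and \eqref{up} follows.

For the lower bound, suppose first that $2|I_j|^{1/2}M_j\ge\alpha_j/8$. Then $M_j\ge cm_j$. Otherwise \eqref{two} gives $G\le-\alpha_j/8$ on $J_j$, and so
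\[
M_j\ge\frac{\alpha_j|J_j|}{8\eps}\ge cm_j\frac{\eps_j}\eps\ge cm_j .\qedhere
\]
\end{proof}

\begin{proposition}[Alternation of contacts]\label{Palt}
There are $j_1\ge j_0$ and $c_1,C_1>0$ with the following property. If $n\ge j\ge j_1$ and $\eps=\eps_n$, then
\begin{align}
&M_j\ge c_1m_j\quad\text{and}\quad G(t_j)\le C_1\alpha_j&&\text{if $n-j$ is even},\label{even}\\
&M_j=0\quad\text{and}\quad G(t_j)\ge c_1e^j\alpha_j&&\text{if $n-j$ is odd}.\label{odd}
\end{align}
\end{proposition}

\begin{proof}
We use downward induction on $j$, starting from $j=n$. Note that $\eps_n\le\eps_j$.

Let $n-j$ be even. If $j<n$, then $M_{j+1}=0$ by induction. If $j=n$, then $M_{j+1}\le Cm_{j+1}e^{-18j}$ by \eqref{up} and \eqref{ratios}. In both cases, \eqref{push}, \eqref{up} and \eqref{ratios} give
\[
P_j\le Ce^{-j/2}\big(e^{-18j}m_{j+1}+m_{j+2}\big)\le Ce^{-17j}\alpha_j\le\alpha_j/4,
\]
provided $j_1$ is large. Lemma \ref{Limp} then yields $M_j\ge cm_j$. By \eqref{two}, \eqref{up} and $h(t_j)<0$,
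\[
G(t_j)\le\alpha_j/4+C\sqrt{\delta_j}\,m_j\le C\alpha_j .
\]

Let $n-j$ be odd. The even case, applied to $j+1$, gives $M_{j+1}\ge cm_{j+1}$, with the constant of Lemma \ref{Limp}. By \eqref{push} and \eqref{ratios}, $P_j\ge ce^j\alpha_j$ on $I_j$. Hence, for $j_1$ large,
\[
G\ge(ce^j-2)\alpha_j\ge\tfrac c2e^j\alpha_j>0\qquad\text{on }I_j .
\]
So $p=0$ on $I_j$.

All the constants come from \eqref{ratios}, \eqref{push} and Lemma \ref{Limp}. They do not change along the induction.
\end{proof}

\subsection{Passage to the limit}

\textbf{Proof of Theorem \ref{T2}.} Given $T>0$, fix $j\ge j_1$ so large that $t_j<T$ and $C_1<c_1e^j$. Write $G_\eps$ for the gap of $u_\eps$. The map $\eps\mapsto G_\eps(t_j)$ is continuous on $(0,\infty)$, by Gronwall's lemma applied to \eqref{Vol}.

Let $\beta\in[C_1\alpha_j,c_1e^j\alpha_j]$. By Proposition \ref{Palt} and the intermediate value theorem, for every $n\ge j$ there is $\widetilde\eps_n\in[\eps_{n+1},\eps_n]$ with $G_{\widetilde\eps_n}(t_j)=\beta$. By Lemma \ref{Lcomp}, a subsequence of $u_{\widetilde\eps_n}$ converges weakly in $H^1(0,T;V)$ to a weak solution $u^\beta$. Taking the trace at time $t_j$ is a bounded linear operation on this space. Hence the gap of $u^\beta$ at time $t_j$ equals $\beta$.

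The solutions $u^\beta$ are therefore pairwise different, which proves (1). Each of them is a limit point of $u_\eps$ as $\eps\to0$, which proves (2). \hfill$\square$

\section{Non-uniqueness for general bodies}\label{S5}

We now assume (A5). Near $\overline{\GC}$ we use the coordinates $x=y-\varrho\,\nn(y)$, where $y\in\partial\Omega$ and $\varrho\ge0$ is small. Let $\eta(\varrho)$ be a smooth cutoff that equals $1$ near $0$ and has small support. Define the acoustic matrices by
\[
Q_{\mathbb B}(y)\xi=\big(\mathbb B\operatorname{sym}(\xi\otimes\nn)\big)\nn,
\]
and $Q_{\mathbb A}$ in the same way. By (A2) they are symmetric and positive definite. Put
\[
\kappa(y)=\frac2{\sqrt\pi}\;\nn\cdot Q_{\mathbb B}^{-1/2}\nn>0 .
\]

\subsection{Response to a pressure pulse}

\begin{lemma}\label{Lresp}
There are an integer $l_0$ and a neighborhood $O$ of $\overline{\GC}$ in $\overline\Omega$ with the following properties. Let $\chi\in C_c^\infty(\GC)$ and $\psi\in C_c^\infty(0,T)$. Let $w$ solve \eqref{lin} with $f=0$, $p=\chi(y)\psi(t)$ and zero initial data. Then $-w_n=k_\chi*\psi$ on $\GC$, where the kernel $k_\chi$ does not depend on $\psi$ and
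\begin{equation}\label{kchi}
|k_\chi(y,t)-\kappa(y)\chi(y)\sqrt t|\le C\|\chi\|_{C^{l_0}}\,t,\qquad y\in\GC,\quad 0<t\le T .
\end{equation}
Moreover, for every $l$ there is $l'$ such that
\begin{equation}\label{reg}
\|w\|_{C^l([0,T];V)}+\|w\|_{C^l(\overline O\times[0,T])}\le C_l\|\chi\|_{C^{l'}}\|\psi\|_{C^{l'}} .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1. The transformed problem.} For $\operatorname{Re}s\ge s_0$, write $s=\lambda^2e^{i\alpha}$ with $\lambda>0$ and $|\alpha|\le\pi/2$. Consider, in the complexification of $V$, the problem
\begin{equation}\label{res}
s(v_s,\phi)+b(v_s,\phi)+s^{-1}a(v_s,\phi)=-\int_{\GC}\chi\,\overline{\phi_n}\dd S\qquad\forall\,\phi\in V .
\end{equation}
If $s_0$ is large, Korn's inequality shows that the form on the left, multiplied by $e^{-i\alpha/2}$, has real part at least $c(\lambda^2\|\phi\|^2+\|\phi\|_V^2)$ on the diagonal. So $v_s$ exists, is bounded in $V$ by $C\|\chi\|_{C^0}$, and depends holomorphically on $s$.

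Near $\overline{\GC}$ the boundary condition in \eqref{res} is a traction condition on a smooth surface. The principal part $\mathbb B+s^{-1}\mathbb A$ is coercive uniformly in $s$. We apply local boundary regularity \cite[Theorem 4.18]{Mc} repeatedly, with $sv_s$ as a source. This gives
\[
\|v_s\|_{H^l(O)}\le C_l|s|^l\|\chi\|_{C^l}
\]
on a fixed neighborhood $O$. The Laplace transform of $w$ is $s^{-1}\widehat\psi(s)v_s$. Inverting it on the line $\operatorname{Re}s=s_0$, where $\widehat\psi$ decays rapidly, we obtain \eqref{reg}.

\emph{Step 2. Boundary layer.} We look for an approximation of $v_s$ in the form
\[
v^{\rm app}=\eta(\varrho)\sum_{i=0}^4\lambda^{-1-i}W_i(y,z),\qquad z=\lambda\varrho .
\]
Insert it into the boundary value problem for $v_s$, expand the coefficients in $\varrho=z/\lambda$, and collect powers of $\lambda$. This gives
\[
e^{i\alpha}W_i-Q_{\mathbb B}\partial_z^2W_i=F_i\quad(z>0),\qquad Q_{\mathbb B}\partial_zW_i(y,0)=N_i .
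\]
Here $F_0=0$ and $N_0=\chi\nn$. For $i\ge1$, the terms $F_i$ and $N_i$ are linear in $W_0,\dots,W_{i-1}$ and their derivatives, with coefficients that are smooth in $y$ and polynomial in $z$.

The matrix $e^{i\alpha/2}Q_{\mathbb B}^{-1/2}$ has its spectrum in $\{\operatorname{Re}\ge c\}$. Hence each of these problems has a unique solution that decays exponentially in $z$, together with its derivatives and uniformly in $\alpha$. The solution is smooth in $y$ and supported in $\operatorname{supp}\chi$. In particular,
\[
W_0=-e^{-i\alpha/2}Q_{\mathbb B}^{-1/2}\exp\big(-ze^{i\alpha/2}Q_{\mathbb B}^{-1/2}\big)\,\chi\nn .
\]

All the following bounds carry a factor $\|\chi\|_{C^{l_0}}$, with $l_0$ fixed. The function $v^{\rm app}$ satisfies the equation up to $O(\lambda^{-4})$ in $L^\infty(\Omega)$. It satisfies the traction condition up to $O(\lambda^{-4})$ in $C^1$. Coercivity gives $\|v_s-v^{\rm app}\|_V=O(\lambda^{-4})$, and so $|s|\,\|v_s-v^{\rm app}\|=O(\lambda^{-2})$. Local regularity then gives $\|v_s-v^{\rm app}\|_{H^2(O)}=O(\lambda^{-2})$. Since $d\le3$, Sobolev's embedding yields, uniformly on $\GC$,
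\begin{equation}\label{asy}
-s^{-1}v_s\cdot\nn=\tfrac{\sqrt\pi}2\,\kappa\chi\,s^{-3/2}+O(|s|^{-2}).
\end{equation}

\emph{Step 3. Inversion.} Let $k_\chi$ be the inverse Laplace transform of the left-hand side of \eqref{asy}. The leading term is the transform of $\kappa\chi\sqrt t$. The remainder is holomorphic, and we invert it on the line $\operatorname{Re}s=s_0+1/t$. There $|e^{st}|\le C$ and $\int|s|^{-2}|\mathrm ds|\le\pi t$. This proves \eqref{kchi}.
\end{proof}

\subsection{Construction of two solutions}

\textbf{Proof of Theorem \ref{T3}.}

\emph{Step 1. A pressure that opposes its own response.} In a chart of $\GC$, take concentric balls whose radii are proportional to $2-1/j$. They give cutoffs $\chi_j\in C_c^\infty(\GC)$ with
\[
0\le\chi_j\le1,\qquad \chi_j\not\equiv0,\qquad \operatorname{supp}\chi_j\subset\{\chi_{j+1}=1\},\qquad \|\chi_j\|_{C^l}\le C_lj^{2l}.
\]
Fix $\psi\in C_c^\infty(0,1)$ with $\psi\ge0$ and $\int\psi=1$. In this section we set
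\[
\tau_j=e^{-j},\qquad m_j=e^{-j^2},\qquad \delta_j=e^{-6j},\qquad \psi_j(t)=\frac{m_j}{\delta_j}\,\psi\Big(\frac{t-t_*-\tau_j}{\delta_j}\Big).
\]
For a large $j_0$, define
\[
p^+=\sum_{j\ge j_0,\ j\text{ even}}\chi_{2j}\psi_j,\qquad p^-=\sum_{j\ge j_0,\ j\text{ odd}}\chi_{2j}\psi_j .
\]
These functions are smooth and nonnegative.

Let $w$ solve \eqref{lin} with $f=0$, pressure $p^+-p^-$ and zero initial data. Put $\gamma=-w\cdot\nn$ on $O\cap\partial\Omega$. The $j$-th pulse contributes at most $C_le^{-j^2+C_lj}$ to the norms in \eqref{reg}, and it contributes nothing before time $t_*+\tau_j$. So $w$ belongs to $C^\infty([0,T];V)$, is smooth on $\overline O\times[0,T]$, and vanishes for $t\le t_*$. Moreover,
\begin{equation}\label{flat}
\|w\|_{C^l(\overline O\times[0,t_*+\tau_{j-1}])}\le C_le^{-j^2+C_lj}.
\end{equation}

Consider the sets
\[
S_j=\operatorname{supp}\chi_{2j+1}\times[t_*+\tau_j-\delta_j,\ t_*+\tau_j+2\delta_j].
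\]
On $S_j$ the pulses with index $i<j$ have not yet started. The pulse $j+1$ ended a time of order $\tau_j$ earlier, and its profile $\chi_{2j+2}$ equals $1$ there. We use \eqref{kchi} separately for the pulse $j+1$, for the pulses $i\ge j+2$, and for the pulse $j$. This gives, on $S_j$,
\[
(-1)^{j+1}\gamma\ge m_{j+1}\big(c\sqrt{\tau_j}-Cj^{2l_0}\tau_j\big)-C\sqrt{\tau_j}\sum_{i\ge j+2}i^{2l_0}m_i-Cj^{2l_0}m_j\sqrt{\delta_j}.
\]
Now $m_{j+2}/m_{j+1}=e^{-2j-3}$ and $m_j\sqrt{\delta_j}=e^{1-j/2}m_{j+1}\sqrt{\tau_j}$. So, if $j_0$ is large enough,
\begin{equation}\label{sign}
(-1)^{j+1}\gamma\ge cm_{j+1}\sqrt{\tau_j}>0\qquad\text{on }S_j,\quad j\ge j_0 .
\end{equation}

\emph{Step 2. Two gaps.} Choose smooth functions $0\le\zeta_j\le1$, supported in $S_j$ and equal to $1$ on $\operatorname{supp}(\chi_{2j}\psi_j)$, with $\|\zeta_j\|_{C^l}\le C_le^{C_lj}$. Let
\[
\beta_0(t)=C_0\exp\big(-\tfrac12\log^2(t-t_*)\big)\quad\text{for }t>t_*,\qquad \beta_0(t)=0\quad\text{for }t\le t_* .
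\]
By \eqref{flat}, we have $\beta_0\ge|\gamma|$ if $C_0$ is large. Define
\[
\beta=\Big(1-\sum_{j\ge j_0}\zeta_j\Big)\beta_0+\sum_{j\ge j_0}(-1)^{j+1}\zeta_j\gamma .
\]
The sets $S_j$ are disjoint. By \eqref{flat}, every derivative of $\beta$ tends to zero as $t\downarrow t_*$, so $\beta$ is smooth. By \eqref{sign}, $\beta\ge|\gamma|$ everywhere. Furthermore, $\beta=-\gamma$ on $\{p^+>0\}$ and $\beta=\gamma$ on $\{p^->0\}$.

Let $\vartheta:[0,T]\to[0,1]$ be smooth, equal to $0$ near $t=0$ and to $1$ for $t\ge t_*$. Put
\[
G^\pm=(1-\vartheta)g+\tfrac12(\beta\pm\gamma).
\]
Then, on $\GC\times[0,T]$,
\begin{equation}\label{compl}
G^\pm\ge0,\qquad p^\pm\ge0,\qquad p^\pm G^\pm=0,\qquad G^+-G^-=\gamma .
\end{equation}

\emph{Step 3. The load.} Multiply $(g-G^-)\nn$ by a cutoff that equals $1$ on $\overline{\GC}$ and is supported in a small neighborhood of it, away from $\Gamma_D$. This gives a smooth field $U_0(y,t)$ that vanishes for $t$ near $0$. We look for
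\[
u^-=\eta(\varrho)\big(U_0(y,t)+\varrho\,U_1(y,t)\big).
\]
On the boundary, the traction of $u^-$ is
\[
-Q_{\mathbb B}\partial_tU_1-Q_{\mathbb A}U_1+\mathcal T,
\]
where $\mathcal T$ is linear in the tangential derivatives of $U_0$ and $\partial_tU_0$. Requiring it to equal $-p^-\nn$ is a linear ordinary differential equation in $t$ at each point $y$. We solve it with $U_1(y,0)=0$. The solution is smooth, vanishes for $t$ near $0$, and is supported in the same neighborhood.

Thus $u^-$ is smooth on $\overline\Omega\times[0,T]$, has zero initial data, and satisfies \eqref{m2} with pressure $p^-$. Its gap is $G^-$. Define
\[
f=\partial_t^2u^--\operatorname{div}\big(\mathbb A\mathsf e(u^-)+\mathbb B\mathsf e(\partial_tu^-)\big),\qquad u^+=u^-+w .
\]
Then $f$ is smooth, and $u^+$ solves \eqref{lin} with the same load and the same initial data. Its pressure is $p^+$ and its gap is $G^-+\gamma=G^+$. By \eqref{compl}, both $u^+$ and $u^-$ are weak solutions. They coincide for $t\le t_*$. By \eqref{sign}, they differ at the times $t_*+\tau_j$, which decrease to $t_*$. \hfill$\square$

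\appendix
\section{Appendix}

We record two standard results. The first is the Aubin--Lions--Simon lemma \cite{Si}.

\begin{lemma}\label{ALS}
Let $X_0\subset X_1\subset X_2$ be Banach spaces, with the first embedding compact. A set of functions bounded in $L^2(0,T;X_0)\cap H^1(0,T;X_2)$ is relatively compact in $L^2(0,T;X_1)$. A set bounded in $L^\infty(0,T;X_0)\cap H^1(0,T;X_2)$ is relatively compact in $C([0,T];X_1)$.
\end{lemma}

\begin{lemma}\label{ext}
Let $\Omega$ be a bounded Lipschitz domain and $H^{-1}(\Omega)=(H^1_0(\Omega))'$. Then
\[
\|v\|_{L^2(\Omega)}^2\le C\|v\|_{H^1(\Omega)}\|v\|_{H^{-1}(\Omega)}\qquad\forall\,v\in H^1(\Omega),
\]
and $L^2(0,T;H^1(\Omega))\cap H^1(0,T;H^{-1}(\Omega))\subset C([0,T];L^2(\Omega))$.
\end{lemma}

\begin{proof}
Both statements are classical on $\R^d$ \cite{LM}. They carry over to $\Omega$ because there is a single linear extension operator that is bounded from $H^s(\Omega)$ to $H^s(\R^d)$ for $s=-1,0,1$ \cite{Ry}.
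\end{proof}

\end{document}
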